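\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ds{\delta\sigma}
\def\wt#1{\widetilde{#1}}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Non-vanishing of twisted signatures of knots and three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

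\begin{document}

\begin{abstract}
We determine the closed fibred three-manifolds whose twisted Blanchfield forms are Witt trivial for every unitary representation with finite image. None of them has a hyperbolic piece, and the only fibred knots whose zero surgeries occur are the unknot and the figure-eight knot. It follows that every closed irreducible three-manifold of positive simplicial volume has a non-zero twisted signature. We also show that the exterior of every non-trivial knot has a twisted Blanchfield form which no Hermitian matrix represents, and that a knot is determined by its group together with its twisted signatures.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact oriented $3$-manifold, let $\varphi\colon\pi_1(N)\to\Z$ be an epimorphism and set $\Lambda=\C[t^{\pm1}]$. By a \emph{finite representation} we mean a homomorphism $\alpha\colon\pi_1(N)\to U(d)$ with finite image. Under an acyclicity hypothesis, the homology $H_1(N;\Lambda^d)$ twisted by $g\mapsto t^{\varphi(g)}\alpha(g)$ carries a non-singular linking form $\Bl_\alpha$, the twisted Blanchfield form. Borodzik, Conway and Politarczyk~\cite{BCP1} attach to such a form an integer $\ds_\alpha(\xi)$ for each $\xi\in S^1$, called a \emph{signature jump}. They prove that the jumps classify linking forms up to Witt equivalence, and that their sum is zero exactly when the form is represented by a Hermitian matrix.

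These invariants have been computed for particular knots and representations, where they obstruct concordance~\cite{BCP3,CKP}. This paper asks how much they see when $\alpha$ ranges over all finite representations. For twisted Alexander polynomials the answer is well understood. The additional difficulty for signatures is cancellation: finding a summand of $\Bl_\alpha$ with non-zero signature says nothing about the Witt class of $\Bl_\alpha$.

\subsection{Closed three-manifolds}

Twisted signatures enter concordance through closed manifolds, such as the zero surgery $M_K$ on a knot $K$. Our main result answers the question for all closed fibred manifolds.

\begin{thmintro}[Theorem~\ref{thm:main}]
Let $N$ be the mapping torus of an orientation-preserving homeomorphism $h$ of a closed connected surface $\Sigma$, and let $\varphi$ be the class of the fibration. The jumps $\ds_\alpha(\xi)$ vanish for every finite representation $\alpha$ and every $\xi\in S^1$ if and only if one of the following holds:
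\begin{enumerate}
\item $\Sigma$ is a sphere;
\item $\Sigma$ is a torus and the mapping class of $h$ has infinite order;
\item $h$ is isotopic to a periodic map whose point stabilisers have order at most two.
\end{enumerate}
\end{thmintro}

In particular every pseudo-Anosov map has a twisted homological eigenvalue on the unit circle whose generalised eigenspace has non-zero signature. This holds even if the map is homologically trivial, is conjugate to its inverse, or extends over a handlebody.

\begin{corintro}[Corollaries~\ref{cor:knots} and~\ref{cor:volume}]\
\begin{enumerate}
\item The zero surgery on a fibred knot has a finite representation with a non-zero signature jump, unless the knot is the unknot or the figure-eight knot.
\item Every closed irreducible $3$-manifold of positive simplicial volume has a unitary representation over $\Lambda$ whose twisted Blanchfield form is not Witt trivial.
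\end{enumerate}
\end{corintro}

\subsection{Knot exteriors}

For the exterior $X_K$ of a knot no fibredness assumption is needed. Here $\varphi$ is the abelianisation, and $\tau_K(\alpha)=\sum_\xi\ds_\alpha(\xi)$ denotes the total signature jump.

\begin{thmintro}[Theorems~\ref{thm:unknot} and~\ref{thm:complete}]
Let $K$ and $K'$ be oriented knots.
\begin{enumerate}
\item $K$ is non-trivial if and only if $\tau_K(\alpha)\neq0$ for some finite representation $\alpha$.
\item $K$ and $K'$ are isotopic if and only if there is an isomorphism $\pi_1(X_K)\to\pi_1(X_{K'})$ that preserves $\varphi$ and the total signature jumps.
\end{enumerate}
\end{thmintro}

Thus the non-representable linking forms, which appear in~\cite{BCP1} as a peculiarity of complex coefficients, occur in the exterior of every non-trivial knot.

\subsection{The method and its scope}

For knot exteriors, periodic maps and multitwists, we express moments of the signature jumps through the character of $\alpha$ and then use conjugacy separability. We know no such formula for a pseudo-Anosov map, and there we argue by contradiction with $\rho$-invariants. If all jumps vanish, then $\rho(N,\alpha\otimes\omega^\varphi)$ has a single generic value $r(\alpha)$ as $\omega$ runs over $S^1$. Because $N$ fibres, $r$ is unchanged under all deformations of $\alpha$ by characters of finite covers. Along a RFRS tower these deformations carry $\alpha$ towards the regular representation, and in the limit the normalised $\rho$-invariant forgets $\alpha$. This forces $\rho$-invariants to be integers, which is impossible for a cover that dominates a lens space.

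We do not settle the case of a non-fibred class $\varphi$ on a closed manifold: the second part of the corollary uses a fibred class on a finite cover. Also, our representations need not extend over a slice disc exterior. The results measure the strength of twisted signatures, and they are not new obstructions to sliceness.

\subsection{Previous results}

Twisted Alexander polynomials detect the unknot~\cite{SW,FV07}, fibredness~\cite{FV11} and the genus~\cite{FV15}. Liu~\cite{Liu} and Hadari~\cite{Hadari} proved that a pseudo-Anosov map has a lift with a homological eigenvalue \emph{off} the unit circle. Such eigenvalues do not contribute to the Witt class. The virtual domination theorems of Liu and Sun~\cite{LiuSun,Sun} produce prescribed summands in Blanchfield forms of finite covers, without control of the complement. We use them only to obtain one non-integral $\rho$-invariant.

The material of Section~\ref{sec:surfaces} is essentially known. The passage from linking forms to intersection forms of surfaces goes back to Milnor~\cite{Milnor}, Trotter~\cite{Trotter}, Neumann~\cite{Neumann} and Litherland~\cite{Litherland}, and in the twisted case to Kirk and Livingston~\cite{KL} and Conway and Nagel~\cite{CN}. Reaching $L^2$-invariants through a RFRS tower is an idea familiar from Kielak's work on fibring~\cite{Kielak}.

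\subsection{Organisation of the paper}

Section~\ref{sec:surfaces} computes signature jumps on surfaces and lists the results on $3$-manifold groups that we use. Section~\ref{sec:closed} treats closed manifolds and Section~\ref{sec:exterior} treats knot exteriors.

\subsubsection*{Conventions}
Manifolds are oriented, and $N$ is compact and connected. Representations are finite-dimensional, and $\alpha$ is called \emph{acyclic} if $H_*(N;\alpha)=0$. For $\omega\in S^1$, the character $g\mapsto\omega^{\varphi(g)}$ is written $\omega^\varphi$. The signature of a skew-Hermitian form is that of its multiple by $i$. A sign is \emph{universal} if it depends only on orientation conventions. Finally, $s\colon S^1\to\R$ is the sawtooth function
\[
s(e^{2\pi i\theta})=1-2\theta\quad(0<\theta<1),\qquad s(1)=0 .
\]
It satisfies $s(\ol z)=-s(z)$ and $\sum_{w^n=z}s(w)=s(z)$. We apply $s$ to a unitary matrix by applying it to the eigenvalues.

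\section{Signature jumps and surfaces}\label{sec:surfaces}

In Subsection~\ref{sub:milnor} we convert twisted Blanchfield forms into Hermitian forms over $\C$, and in Subsection~\ref{sub:dual} we compare these with intersection forms of surfaces. Subsection~\ref{sub:groups} concerns finite quotients of $3$-manifold groups.

\subsection{The Milnor form}\label{sub:milnor}

Let $\wt N$ be the infinite cyclic cover defined by $\varphi$, so that $H_*(N;\Lambda^d)=H_*(\wt N;\alpha)$ with $t$ acting by deck transformations.

\begin{definition}
A finite representation $\alpha$ is \emph{admissible} if $H_*(N;\C(t)^d)=0$ and $H_*(\partial N;\Lambda^d)=0$.
\end{definition}

If $N$ is closed and $\varphi$ is fibred, every $\alpha$ is admissible. For admissible $\alpha$, the module $H=H_1(N;\Lambda^d)$ is finite-dimensional over $\C$ and carries the non-singular Hermitian linking form~\cite{Powell,MP,BCP2}
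\begin{equation}\label{eq:Bl}
\Bl_\alpha(x,y)=\frac1p\sum_{k\in\Z}(c\cdot t^ky)\,t^k\in\C(t)/\Lambda,\qquad\text{where }\partial c=px,\ 0\ne p\in\Lambda .
\end{equation}
Here $c$ is a twisted $2$-chain in $\wt N$, and intersection numbers use the Hermitian metric on $\C^d$.

For $f\in\C(t)/\Lambda$, let $\res f$ be the constant term of the Laurent expansion of $f$ at $0$ minus the constant term of its expansion at $\infty$. The \emph{Milnor form} $b=i\res\circ\Bl_\alpha$ is a non-singular Hermitian form on $H$, and $t$ is an isometry of it. Write $H_\xi$ for the generalised $\xi$-eigenspace of~$t$.

\begin{lemma}\label{lem:milnor}
We have $\ds_\alpha(\xi)=\sign(b|_{H_\xi})$ for $\xi\in S^1$, and $\sum_\xi\ds_\alpha(\xi)=\sign b$.
\end{lemma}

\begin{proof}
All these quantities are defined for any non-singular linking form over $\Lambda$. They are additive and vanish on metabolic forms. By~\cite[Section 4]{BCP1} it suffices to consider the generators $\mathfrak e(1,1,\xi,\C)$ of the Witt group. Such a form lives on $\Lambda/(t-\xi)$, has jump $-1$ at $\xi$, and sends $(1,1)$ to $r/(t-\xi)$, where $\ol\xi r$ is a negative multiple of $i$; see~\cite[Sections 2.2, 2.3 and 5.1]{BCP1}. Then $b(1,1)=-i\ol\xi r<0$.
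\end{proof}

\begin{lemma}\label{lem:cover}
Let $N'\to N$ be a connected finite cover and write $\varphi|_{\pi_1(N')}=n\varphi'$ with $n>0$ and $\varphi'$ surjective. If $\alpha'$ is admissible for $(N',\varphi')$, then $\alpha=\Ind\alpha'$ is admissible for $(N,\varphi)$ and $\ds_\alpha(\xi)=\ds_{\alpha'}(\xi^n)$.
\end{lemma}

\begin{proof}
The twisted chains of $\wt N$ are those of $n$ disjoint copies of $\wt N'$, with the same intersection numbers. Thus $\alpha$ is admissible and $(H,b)$ is the orthogonal sum of $n$ copies of $(H',b')$, which $t$ permutes cyclically. The unipotent part of $t$ is a polynomial in $t^n$, so the semisimple part $t_s$ permutes the copies in the same way. The map $x\mapsto\sum_{j=0}^{n-1}\xi^{-j}t_s^jx$ is an isomorphism $H'_{\xi^n}\to H_\xi$ that multiplies the form by $n$.
\end{proof}

\subsection{Dual surfaces}\label{sub:dual}

Suppose that either $N$ is closed and $F$ is a fibre, or $N$ is a knot exterior and $F$ is a Seifert surface. Lift $F$ to $\wt N$, where it separates $\wt N$ into two halves $\wt N_\pm$, with $t\wt N_+\subset\wt N_+$. For admissible $\alpha$ we have $H_*(\partial F;\alpha)=0$, so the intersection form on $H_1(F;\alpha)$ is non-singular. Let $\iota\colon H_1(F;\alpha)\to H$ be induced by inclusion.

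\begin{lemma}\label{lem:dual}
Up to a universal sign, $\sign b$ is the signature of $H_1(F;\alpha)$. If $F$ is a fibre, then $\iota$ identifies $b$, up to the same sign, with $i$ times the intersection form.
\end{lemma}

\begin{proof}
Take $x,p,c$ as in~\eqref{eq:Bl}. Multiplying $c$ by the expansions of $1/p$ at $0$ and $\infty$ gives locally finite chains $c_+$ and $c_-$ with boundary $x$, where $c_\pm$ is supported in a translate of $\wt N_\pm$. The cycle $S=c_+-c_-$ satisfies $b(x,y)=i\,S\cdot y$. Cut $S$ along $F$ into $S_++S_-$, and let $z(x)=\partial S_+$, a cycle in $F$. The chain $c_+-S_+=c_-+S_-$ has compact support, so $\iota z(x)=x$. Moreover
\[
b(x,\iota w)=\pm i\,z(x)\cdot w\qquad\text{for all }w\in H_1(F;\alpha).
\]
Hence $z$ is a well-defined linear section of $\iota$, it is isometric up to sign, and the orthogonal complement of its image is $\ker\iota$. This proves the second statement.

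By the Mayer--Vietoris sequence, $\ker\iota$ is the sum of the kernels of the two maps $H_1(F;\alpha)\to H_1(\wt N_\pm;\alpha)$. Both kernels are isotropic. A non-singular Hermitian space spanned by two isotropic subspaces has signature zero, and the first statement follows.
\end{proof}

The signature of a compact surface $F$ with any unitary local system $\alpha$ is given by the formula of Atiyah, Patodi and Singer~\cite{APS}, see also~\cite{Atiyah}:
\begin{equation}\label{eq:surface}
\sign H_1(F;\alpha)=\pm\sum_{c\subset\partial F}\tr s(\alpha(c)).
\end{equation}
The sum is over the oriented boundary circles and the sign is universal. The intersection form is allowed to be degenerate here.

\subsection{Finite quotients}\label{sub:groups}

A group $\pi$ is \emph{RFRS} if it has a chain $\pi=\Gamma_0\supset\Gamma_1\supset\cdots$ of finite index normal subgroups with trivial intersection such that $\Gamma_{k+1}$ contains the kernel of $\Gamma_k\to H_1(\Gamma_k;\Q)$. This property passes to subgroups. We use three results.

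\begin{enumerate}[label=(G-\arabic*)]
\item\label{G:rfrs} If $N$ is a knot exterior, or is closed and irreducible with positive simplicial volume, then a finite cover of $N$ has RFRS fundamental group and fibres over the circle~\cite{Agol08,Agol13,Wise,PW14,PW18}; see also~\cite{AFW}.
\item\label{G:dom} If $N$ is closed with positive simplicial volume, then for every closed $3$-manifold $L$ some finite cover of $N$ has a degree one map to $L$~\cite{LiuSun,Sun}.
\item\label{G:conj} The group $\pi_1(N)$ is conjugacy separable: non-conjugate elements stay non-conjugate in some finite quotient~\cite{HWZ}.
\end{enumerate}

\begin{lemma}\label{lem:separate}
Let $a\colon\pi_1(N)\to\C$ be absolutely summable. If $\sum_ga(g)\tr\alpha(g)=0$ for every finite representation $\alpha$, then the sum of $a$ over each conjugacy class is zero.
\end{lemma}

\begin{proof}
Characters span the class functions on a finite group, so $a$ sums to zero over the preimage of any conjugacy class of a finite quotient. By~\ref{G:conj}, each conjugacy class of $\pi_1(N)$ is the intersection of a decreasing sequence of such preimages. Apply dominated convergence.
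\end{proof}

\section{Closed fibred three-manifolds}\label{sec:closed}

Subsection~\ref{sub:statement} states the main theorem and derives its corollaries. Subsections~\ref{sub:rho} and~\ref{sub:pA} treat monodromies with a pseudo-Anosov piece. The remaining monodromies are handled in Subsections~\ref{sub:periodic} and~\ref{sub:twist}.

\subsection{The classification theorem}\label{sub:statement}

Say that a closed fibred pair $(N,\varphi)$ \emph{has no jumps} if $\ds_\alpha(\xi)=0$ for all finite representations $\alpha$ and all $\xi\in S^1$. By Lemma~\ref{lem:cover}, this property passes to finite covers.

\begin{theorem}\label{thm:main}
The mapping torus $(N,\varphi)$ of an orientation-preserving homeomorphism $h$ of a closed connected surface $\Sigma$ has no jumps if and only if one of the following holds:
\begin{enumerate}
\item $\Sigma$ is a sphere;
\item $\Sigma$ is a torus and the mapping class of $h$ has infinite order;
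\item $h$ is isotopic to a periodic map whose point stabilisers have order at most two.
\end{enumerate}
\end{theorem}

We give two consequences before turning to the proof.

\begin{corollary}\label{cor:knots}
The zero surgery on a fibred knot $K$ has no jumps if and only if $K$ is the unknot or the figure-eight knot.
\end{corollary}

\begin{proof}
The fibred knots of genus at most one are the unknot, the two trefoils and the figure-eight knot. The closed monodromy of a trefoil has order six and that of the figure-eight knot is Anosov. So cases (1) and (2) give exactly the two knots listed.

Suppose the closed monodromy $h$ is as in (3). Since $H_1(M_K)=\Z$, the map $h_*-1$ is invertible on $H_1(\Sigma;\Z)$. Thus $\Sigma/\langle h\rangle$ is a sphere, so $\langle h\rangle$ is generated by point stabilisers and $h^2=1$. Then $h_*-1=-2$, which is invertible only if $\Sigma$ is a sphere.
\end{proof}

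Twisted signatures are defined in~\cite{BCP2} for every homomorphism $\beta\colon\pi_1(N)\to GL_d(\Lambda)$ that preserves the standard Hermitian form and has $H_*(N;\C(t)^d)=0$.

\begin{corollary}\label{cor:volume}
If $N$ is closed and irreducible with positive simplicial volume, then the twisted Blanchfield form of some such $\beta$ has a non-zero signature jump.
\end{corollary}

\begin{proof}
By~\ref{G:rfrs} there is a fibred finite cover $(N',\varphi')$. The manifolds listed in Theorem~\ref{thm:main} have zero simplicial volume, so some finite representation $\alpha$ of $\pi_1(N')$ has a non-zero jump. Let $\beta$ be induced from $g\mapsto t^{\varphi'(g)}\alpha(g)$. Its twisted chain complex and Blanchfield form are those of~$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:milnor} and~\ref{lem:dual}, the jumps are, up to a universal sign, the signatures of the generalised eigenspaces of $t$ on $H_1(\Sigma;\alpha)$. If $\Sigma$ is a sphere, this space is zero. If $\Sigma$ is a torus, it is $H_1(\Sigma;\C)\otimes V$, where $V\subset\C^d$ is the subspace fixed by $\pi_1(\Sigma)$. If moreover $h$ has infinite order, then $h_*$ has a real eigenline $\ell$. The subspace $\ell\otimes V$ is an invariant Lagrangian, so there are no jumps.

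By the Nielsen--Thurston classification, three cases remain.
\begin{enumerate}[label=(S-\arabic*)]
\item The genus is at least two and $h$ has a pseudo-Anosov piece. By Thurston's hyperbolisation theorem, $N$ has positive simplicial volume. Proposition~\ref{prop:pA} gives a non-zero jump.
\item The genus is positive and $h$ is isotopic to a periodic map. Proposition~\ref{prop:periodic} shows that there are no jumps exactly in case (3).
\item The genus is at least two and a power of $h$ is a non-trivial multitwist. Proposition~\ref{prop:twist}, applied to a finite cyclic cover, gives a non-zero jump.\qedhere
\end{enumerate}
\end{proof}

\subsection{Rho invariants}\label{sub:rho}

Let $N$ be closed and let $\alpha\colon\pi_1(N)\to U(d)$ be any representation. The Atiyah--Patodi--Singer invariant $\rho(N,\alpha)\in\R$ of the signature operator is additive under direct sums and vanishes on the trivial representation. We need the following further properties.

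\begin{enumerate}[label=(R-\arabic*)]
\item\label{R:bound} If a compact $4$-manifold $W$ carries $\alpha$, then $\rho(\partial W,\alpha)=d\sign W-\sign_\alpha W$~\cite{APS}.
\item\label{R:local} The reduction of $\rho(N,\cdot)$ modulo $\Z$ is locally constant on $\Hom(\pi_1(N),U(d))$. The function $\rho(N,\cdot)$ itself is locally constant on the open set of acyclic representations~\cite{Levine,FL}.
\item\label{R:jump} If $\alpha$ is admissible and $\ds_\alpha(\xi)=0$ for all $\xi$, then $\rho(N,\alpha\otimes\omega^\varphi)$ takes the same value at all $\omega$ for which $\alpha\otimes\omega^\varphi$ is acyclic.
\end{enumerate}

Property~\ref{R:jump} holds because the jumps of $\omega\mapsto\rho(N,\alpha\otimes\omega^\varphi)$ are, up to sign, twice the signature jumps of $\Bl_\alpha$. This is a case of the theorem of Farber and Levine~\cite{FL}; compare~\cite{Neumann} and~\cite[Section 5.3]{BCP1}.

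The next lemma is the only place where $L^2$-invariants enter.

\begin{lemma}\label{lem:limit}
Let $G$ be a finitely generated group with a decreasing sequence of finite index normal subgroups $G_k$ whose intersection is trivial. Let $f_1,f_2\colon\pi_1(N)\to G$ be injective homomorphisms that send $[N]$ to the same class in $H_3(G;\Q)$. Then
\[
\lim_{k\to\infty}\frac{\rho(N,f_1^*\C[G/G_k])-\rho(N,f_2^*\C[G/G_k])}{[G:G_k]}=0 .
\]
\end{lemma}

\begin{proof}
Since $\Omega_3(BG)=H_3(G;\Z)$, there are $m>0$ and a compact $4$-manifold $W$ over $G$ with boundary $m$ copies of $(N,f_1)\sqcup-(N,f_2)$. We may take $W$ connected with $\pi_1(W)\to G$ onto. Let $W_k$ be its $G/G_k$-cover. By~\ref{R:bound}, $m$ times the $k$-th term of the sequence is
\[
\sign W-\frac{\sign W_k}{[G:G_k]} .
\]
By the approximation theorem of L\"uck and Schick~\cite{LS}, this converges to $\sign W-\sign^{(2)}_GW$. Up to sign, the limit is $m$ times the difference of the Cheeger--Gromov invariants of $(N,f_1)$ and $(N,f_2)$. These invariants are unchanged under composition with an injective homomorphism~\cite{COT,CW}. So both equal the invariant of the universal cover of $N$, and the limit is zero.
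\end{proof}

\subsection{Monodromies with a pseudo-Anosov piece}\label{sub:pA}

We first show that for RFRS groups the absence of jumps constrains the $\rho$-invariants themselves.

\begin{proposition}\label{prop:integral}
Let $(N,\varphi)$ be closed and fibred with no jumps, and suppose that $\pi=\pi_1(N)$ is RFRS. Then $\rho(N,q^*\C[Q])$ is an integer for every homomorphism $q$ from $\pi$ to a finite group $Q$.
\end{proposition}

\begin{proof}
For any unitary representation $\alpha$, the Wang sequence of the fibration shows that $\alpha\otimes\omega^\varphi$ is acyclic for all but finitely many $\omega$. If $\alpha$ is finite, let $r(\alpha)$ be the common value of $\rho(N,\alpha\otimes\omega^\varphi)$ at these $\omega$, as in~\ref{R:jump}. The function $r$ is additive, and by~\ref{R:local}
\begin{equation}\label{eq:modZ}
r(\alpha)\equiv\rho(N,\alpha)\pmod\Z .
\end{equation}
Let $\Gamma_k$ be a chain of subgroups as in the definition of RFRS.

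\smallskip
\emph{Step 1.} We claim that for every finite representation $\alpha$ and every $k$,
\begin{equation}\label{eq:tower}
r(\alpha\otimes\C[\pi/\Gamma_k])=[\pi:\Gamma_k]\,r(\alpha).
\end{equation}
Let $T$ be the connected torus of unitary characters of $H_1(\Gamma_k;\Z)/\text{torsion}$. For $\chi\in T$ put $\alpha_\chi=\alpha\otimes\Ind_{\Gamma_k}^\pi\chi$. This is a continuous family of unitary representations, and $\alpha_\chi$ is finite when $\chi$ is a torsion point.

Given any $\chi_0\in T$, choose $\omega$ such that $\alpha_{\chi_0}\otimes\omega^\varphi$ is acyclic. For $\chi$ near $\chi_0$, the representations $\alpha_\chi\otimes\omega^\varphi$ are acyclic and have the same $\rho$-invariant, by~\ref{R:local}. So $r(\alpha_\chi)$ is constant on the torsion points near $\chi_0$. Since $T$ is connected and its torsion points are dense, $r(\alpha_\chi)=r(\alpha_1)$ for every torsion point $\chi$.

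The group $\Gamma_k/\Gamma_{k+1}$ is abelian and all its characters lie in $T$. The representation $\alpha\otimes\C[\pi/\Gamma_{k+1}]$ is the sum of the $\alpha_\chi$ over these characters, while $\alpha_1=\alpha\otimes\C[\pi/\Gamma_k]$. Now~\eqref{eq:tower} follows by induction on $k$.

\smallskip
\emph{Step 2.} Put $G=\pi\times Q\times\Z$ and
\[
f_1(g)=(g,q(g),\varphi(g)),\qquad f_2(g)=(g,1,\varphi(g)).
\]
Both maps are injective. They agree after projection to $\pi\times\Z$, so they agree on rational homology. Let $G_k=\Gamma_k\times1\times n_k\Z$, where $n_k\to\infty$ and $n_k$ divides $n_{k+1}$. Then
\[
f_1^*\C[G/G_k]=\bigoplus_{\omega^{n_k}=1}q^*\C[Q]\otimes\C[\pi/\Gamma_k]\otimes\omega^\varphi .
\]
For fixed $k$, the summand has $\rho$-invariant $[\pi:\Gamma_k]\,r(q^*\C[Q])$ for all but finitely many $\omega\in S^1$, by~\eqref{eq:tower}. The same holds for $f_2$ with $q$ replaced by the trivial map. So if the $n_k$ grow fast enough,
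\[
\frac{\rho(N,f_1^*\C[G/G_k])}{[G:G_k]}\to\frac{r(q^*\C[Q])}{|Q|},\qquad
\frac{\rho(N,f_2^*\C[G/G_k])}{[G:G_k]}\to r(\C),
\]
where $\C$ is the trivial representation. Lemma~\ref{lem:limit} gives $r(q^*\C[Q])=|Q|\,r(\C)$. By~\eqref{eq:modZ}, $r(\C)$ is an integer, and therefore so is $\rho(N,q^*\C[Q])$.
\end{proof}

\begin{proposition}\label{prop:pA}
A closed fibred pair $(N,\varphi)$ of positive simplicial volume has a finite representation with a non-zero signature jump.
\end{proposition}

\begin{proof}
Suppose not. Passing to a finite cover, we may assume by~\ref{G:rfrs} that $\pi_1(N)$ is RFRS. Passing to a further cover, we may assume by~\ref{G:dom} that there is a degree one map from $N$ to the lens space $L(3,1)$. Let $q\colon\pi_1(N)\to\Z/3$ be the induced map. Then $N$ and $L(3,1)$ have the same class in $H_3(\Z/3;\Z)=\Omega_3(B\Z/3)$. By~\ref{R:bound} and the computation for lens spaces in~\cite{APS},
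\[
\rho(N,q^*\C[\Z/3])\equiv\rho(L(3,1),\C[\Z/3])=\pm\Bigl(\cot^2\frac\pi3+\cot^2\frac{2\pi}3\Bigr)=\pm\frac23\pmod\Z .
\]
This contradicts Proposition~\ref{prop:integral}.
\end{proof}

\subsection{Periodic monodromies}\label{sub:periodic}

In this subsection and the next we use the moments
\[
\sigma_j(\alpha)=\sum_{\xi\in S^1}\ds_\alpha(\xi)\,\xi^j,\qquad j\in\Z .
\]
They vanish for all $j$ if and only if all the jumps of $\alpha$ vanish.

\begin{proposition}\label{prop:periodic}
Let $h$ be a periodic map of a surface $\Sigma$ of positive genus. Its mapping torus has no jumps if and only if every point stabiliser in $\langle h\rangle$ has order at most two.
\end{proposition}

\begin{proof}
Choose a flat or hyperbolic metric for which $h$ is an isometry. A finite representation $\alpha$ gives a flat unitary bundle over $\Sigma$ together with a lift of $h$ of finite order. Up to sign and complex conjugation, $\sigma_j(\alpha)$ is the equivariant signature of the $j$-th power of this lift.

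If $h^j=1$, that power is an automorphism of the flat bundle. Its eigenbundles have signature zero by~\eqref{eq:surface}, so $\sigma_j(\alpha)=0$. If $h^j\neq1$, the Atiyah--Bott formula~\cite{AB} shows that $\sigma_j(\alpha)$ equals, up to sign and conjugation,
\begin{equation}\label{eq:AB}
i\sum_{h^j(p)=p}\cot(\theta_p/2)\,\tr\alpha(\gamma_p).
\end{equation}
Here $\theta_p$ is the rotation angle of $h^j$ at $p$, and $\gamma_p$ is the loop that follows the suspension flow from $p$ for time $j$. If all stabilisers have order at most two, every $\theta_p$ is $\pi$ and~\eqref{eq:AB} vanishes.

Otherwise there are $j$ and $p$ with $h^j\ne1$, $h^j(p)=p$ and $\theta_p\ne\pi$. The group $\pi_1(N)$ acts isometrically on the universal cover of $\Sigma$, and $\gamma_p$ acts as a rotation whose only fixed point lies over $p$. So $\gamma_{p'}$ is conjugate to $\gamma_p$ only if $p'$ is in the $h$-orbit of $p$, and then $\theta_{p'}=\theta_p$. The total coefficient of this conjugacy class in~\eqref{eq:AB} is thus non-zero. By Lemma~\ref{lem:separate}, $\sigma_j(\alpha)\ne0$ for some $\alpha$.
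\end{proof}

\subsection{Multitwists}\label{sub:twist}

\begin{proposition}\label{prop:twist}
Let $\Sigma$ have genus at least two, and let $h$ be a product of non-zero powers of Dehn twists along disjoint, essential, pairwise non-isotopic curves $c_1,\dots,c_m$, with $m\ge1$. Then the mapping torus of $h$ has a finite representation with a non-zero signature jump.
\end{proposition}

\begin{proof}
Cutting along the curves gives surfaces $\Sigma_v$ of negative Euler characteristic, and $N$ is a union of the pieces $\Sigma_v\times S^1$. Orient the circle factors so that $\varphi$ takes the value $1$ on them. The torus over $c_e$ has fundamental group $\langle u_e,c_e\rangle$, where $u_e$ is the circle factor on the side of which $c_e$ is an oriented boundary component. The circle factor on the other side is $u_ec_e^{k_e}$ with $k_e\ne0$.

The image $L$ of $\bigoplus_eH_1(c_e;\alpha)$ in $H_1(\Sigma;\alpha)$ is isotropic and $t$-invariant, so $L^\perp/L$ has the same jumps as $H_1(\Sigma;\alpha)$. By duality, $L^\perp$ is the image of $\bigoplus_vH_1(\Sigma_v;\alpha)$. Hence $L^\perp/L$ is the orthogonal sum of the spaces $H_1(\Sigma_v;\alpha)$ modulo their radicals.

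For a universal $\epsilon=\pm1$, the map $t^\epsilon$ acts on $H_1(\Sigma_v;\alpha)$ through the image under $\alpha$ of the circle factor. This image commutes with $\alpha(\pi_1(\Sigma_v))$, and we apply~\eqref{eq:surface} to each of its eigenspaces. Every curve $c_e$ occurs once with each orientation, so
\[
\sigma_\epsilon(\alpha)=\pm\sum_e\tr\Bigl(\alpha(u_e)\,s(\alpha(c_e))\,\bigl(1-\alpha(c_e)^{k_e}\bigr)\Bigr).
\]
The function $s(y)(1-y^{k_e})$ is continuous on $S^1$. Its Fourier coefficients are
\[
a_{e,l}=\frac1{\pi i}\Bigl(\frac1l-\frac1{l-k_e}\Bigr)\qquad\text{for }l\neq0,k_e .
\]
These are non-zero and absolutely summable, and
\begin{equation}\label{eq:twist}
\sigma_\epsilon(\alpha)=\pm\sum_e\sum_{l\in\Z}a_{e,l}\tr\alpha(u_ec_e^l).
\end{equation}

Fix $l\ne0,k_1$ and put $g=u_1c_1^l$. In the Bass--Serre tree of the decomposition, the stabilisers of two distinct edges at a vertex meet in the circle factor of that vertex. So $g$ fixes exactly one edge. If $u_ec_e^{l'}$ is conjugate to $g$, it follows that $e=1$ and that the conjugating element lies in the abelian group $\langle u_1,c_1\rangle$, whence $l'=l$. The total coefficient of the class of $g$ in~\eqref{eq:twist} is therefore $a_{1,l}\neq0$, and Lemma~\ref{lem:separate} applies.
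\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Knot exteriors}\label{sec:exterior}

Subsection~\ref{sub:total} computes the total signature jump and constructs enough admissible representations. Subsection~\ref{sub:cot} shows that the resulting numbers determine conjugacy classes. The two detection theorems are proved in Subsection~\ref{sub:detect}.

\subsection{The total signature jump}\label{sub:total}

Let $K$ be an oriented knot with group $\pi=\pi_1(X_K)$, meridian $\mu$ and longitude $\lambda$. The boundary condition in the definition of admissibility says that $1$ is not an eigenvalue of $\alpha(\lambda)$. The other condition holds whenever $\alpha$ is acyclic, by specialising at $t=1$. For admissible $\alpha$, Lemmas~\ref{lem:milnor} and~\ref{lem:dual} and formula~\eqref{eq:surface} give
\begin{equation}\label{eq:total}
\tau_K(\alpha)=\pm\tr s(\alpha(\lambda))
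\end{equation}
with a universal sign.

\begin{lemma}\label{lem:admissible}
Let $g_1,g_2\in\pi$ be non-trivial. There are positive integers $D,n_1,n_2$ with the following property. For every finite representation $\alpha_0$ there is an acyclic finite representation $\alpha$ such that, for $j=1,2$, the matrix $\alpha(g_j)$ does not have the eigenvalue $1$ and
\[
\tr s(\alpha(g_j))=\frac{2D}{n_j}\tr s\bigl(\alpha_0(g_j^{n_j})\bigr).
\]
\end{lemma}

\begin{proof}
The group $\pi$ is torsion-free, and by~\ref{G:rfrs} a finite index subgroup has a RFRS chain $\Gamma_k$. Some power of $g_j$ lies in $\Gamma_k\setminus\Gamma_{k+1}$ for some $k$, and so is non-zero in $H_1(\Gamma_k;\Q)$. Choose a finite index normal subgroup $\Gamma\subset\pi$ that lies in these two groups $\Gamma_k$ and corresponds to a fibred cover $X'$. Let $D=[\pi:\Gamma]$ and let $n_j$ be the order of $g_j$ in $\pi/\Gamma$. Then $g_j^{n_j}$ is non-zero in $H_1(\Gamma;\Q)$, and so are its conjugates by elements of $\pi$.

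Let $T$ be the torus of unitary characters of $H_1(\Gamma;\Z)/\text{torsion}$. The $\chi\in T$ with $H_*(X';\alpha_0\otimes\chi)\neq0$ form an algebraic subset. It is a proper subset by the Wang sequence of a fibration of $X'$. Hence there are torsion points $\chi$, arbitrarily close to the trivial character, such that $\alpha_0\otimes\chi$ and $\alpha_0\otimes\ol\chi$ are acyclic on $X'$ and $\chi$ is non-trivial on all conjugates of $g_1^{n_1}$ and $g_2^{n_2}$. Put
\[
\alpha=\alpha_0\otimes\Ind_\Gamma^\pi(\chi\oplus\ol\chi).
\]
This representation is finite, and it is acyclic by Shapiro's lemma.

Write $g=g_j$ and $n=n_j$. The element $g$ has $D/n$ orbits on $\pi/\Gamma$. Each orbit contributes to the spectrum of $(\Ind\chi)(g)$ the $n$-th roots of a number $z\ne1$, the value of $\chi$ on a conjugate of $g^n$. Let $y$ be an eigenvalue of $\alpha_0(g)$. If $\chi$ is close enough to the trivial character, then $y^nz^{\pm1}\neq1$ and
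\[
\sum_{w^n=z}s(yw)+\sum_{w^n=\ol z}s(yw)=s(y^nz)+s(y^n\ol z)=2s(y^n).
\]
Summing over the orbits and over $y$ proves the lemma.
\end{proof}

\subsection{Sawtooth traces and conjugacy}\label{sub:cot}

We use the theorem of Chowla and Okada~\cite{Okada}: for $n\ge3$, the numbers $\cot(k\pi/n)$ with $1\le k<n/2$ and $\gcd(k,n)=1$ are linearly independent over~$\Q$.

\begin{lemma}\label{lem:cot}
Let $u$ be an element of a finite group $Q$ that is not conjugate to $u^{-1}$.
\begin{enumerate}
\item There is a unitary representation $\alpha$ of $Q$ with $\tr s(\alpha(u))\ne0$.
\item Let $v\in Q$ and let $c$ be a positive rational number. If $\tr s(\alpha(u))=c\tr s(\alpha(v))$ for all unitary representations $\alpha$ of $Q$, then $u$ and $v$ are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the order of $u$. On $n$-th roots of unity we have $s(y)=-\frac in\sum_{k=1}^{n-1}\cot(k\pi/n)\,y^k$. Since characters span the class functions, the numbers $\tr s(\alpha(u))$ determine, and depend linearly on, the formal sum of conjugacy classes
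\[
m_u=\frac1n\sum_{k=1}^{n-1}\cot(k\pi/n)\,[u^k].
\]
Let $S\subset(\Z/n)^\times$ be the subgroup of those $k$ for which $u^k$ is conjugate to $u$. The coefficient of $[u]$ in $m_u$ is $\frac1n\sum_{k\in S}\cot(k\pi/n)$. As $-1\notin S$, it is non-zero by linear independence. This proves (1).

In (2) we have $m_u=c\,m_v$, so $u$ is conjugate to a power $v^l$. If $v$ were conjugate to $v^{-1}$, then $m_v$ would be zero. So the argument is symmetric, and $v$ is conjugate to a power of $u$. Thus $v$ has order $n$ and $l$ is a unit modulo $n$. Comparing coefficients of $[u]$ gives
\[
\sum_{k\in S}\cot(k\pi/n)=c\sum_{k\in lS}\cot(k\pi/n).
\]
Neither $S$ nor $lS$ contains a pair $\pm k$, and $c>0$. Linear independence forces $lS=S$, so $v$ is conjugate to $u$.
\end{proof}

\begin{lemma}\label{lem:longitude}
Let $K$ be non-trivial and let $n>0$. There is a finite quotient of $\pi$ in which $\lambda^n$ is not conjugate to $\lambda^{-n}$.
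\end{lemma}

\begin{proof}
Otherwise the two elements are conjugate in $\pi$, by~\ref{G:conj}. Then $2n$ times the generator of $H_2(X_K,\partial X_K)$ is represented by a singular annulus. The singular and embedded Thurston norms agree~\cite[Corollary 6.18]{Gabai}, so the generator has norm zero and $K$ is trivial.
\end{proof}

\subsection{The detection theorems}\label{sub:detect}

\begin{theorem}\label{thm:unknot}
Every non-trivial knot $K$ has an admissible representation $\alpha$ with $\tau_K(\alpha)\neq0$. For this $\alpha$, the form $\Bl_\alpha$ is not Witt equivalent to any representable form. For the unknot, $H_1(X_K;\Lambda^d)=0$ for all $\alpha$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:admissible} with $g_1=g_2=\lambda$. Lemmas~\ref{lem:longitude} and~\ref{lem:cot}(1) give a finite representation $\alpha_0$ with $\tr s(\alpha_0(\lambda^{n_1}))\ne0$. The resulting $\alpha$ is admissible, and $\tau_K(\alpha)\ne0$ by~\eqref{eq:total}. The second statement follows from~\cite[Section 5.3]{BCP1}. The last one holds because the exterior of the unknot is homotopy equivalent to a circle and $t\alpha(\mu)-1$ is injective.
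\end{proof}

\begin{theorem}\label{thm:complete}
Let $K,K'$ be oriented knots and let $f\colon\pi_1(X_K)\to\pi_1(X_{K'})$ be an isomorphism compatible with the abelianisations to $\Z$. Suppose that $\tau_K(\alpha\circ f)=\tau_{K'}(\alpha)$ whenever both representations are admissible. Then, up to conjugation, $f$ is induced by an orientation-preserving homeomorphism of $S^3$ that takes $K$ to $K'$ as oriented knots.
\end{theorem}

\begin{proof}
Identify the two groups by $f$, and write $\mu',\lambda'$ for the meridian and longitude of $K'$. We may assume that both knots are non-trivial. Knot exteriors are aspherical, so a representation is acyclic for one exterior exactly when it is acyclic for the other.

Apply Lemma~\ref{lem:admissible} with $g_1=\lambda$ and $g_2=\lambda'$. The representations it produces are admissible for both knots. By~\eqref{eq:total} and the hypothesis,
\[
\tr s\bigl(\alpha_0(\lambda^{n_1})\bigr)=\frac{n_1}{n_2}\tr s\bigl(\alpha_0((\lambda')^{n_2})\bigr)
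\]
for every finite representation $\alpha_0$. By Lemma~\ref{lem:cot}(2), the elements $\lambda^{n_1}$ and $(\lambda')^{n_2}$ are conjugate in every finite quotient through which the quotient of Lemma~\ref{lem:longitude} factors. They are therefore conjugate in all finite quotients. By~\ref{G:conj} we may compose $f$ with a conjugation so that $\lambda^{n_1}=(\lambda')^{n_2}$.

The centraliser of a non-zero power of the longitude is the peripheral subgroup. Indeed, a larger centraliser occurs only for the meridional slope of a composite knot and for the slope $pq\neq0$ of a $(p,q)$-cable or torus knot~\cite{Simon}. So the two peripheral subgroups coincide. Both $\lambda$ and $\lambda'$ generate the kernel of $\varphi$ on this subgroup, and they have a common positive power. Hence $\lambda'=\lambda$, and $\mu'=\mu\lambda^k$ for some $k$.

The element $\mu'$ normally generates the group, so $1/k$-surgery on $K$ is simply connected. Property~P~\cite{KM} gives $k=0$. Thus $f$ preserves the oriented peripheral system, and the result follows from Waldhausen's theorem~\cite{Waldhausen}.
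\end{proof}

\end{document}
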